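\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:defect} and Corollary \ref{cor:criterion}}
\newtheorem*{introC}{Theorem \ref{thm:betti}}
\newtheorem*{introD}{Theorem \ref{thm:dense}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\RRR}{\mathbb R_{\geq 0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Out}{\mathrm{Out}}
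\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\overline{\mathrm{rk}}}
\newcommand{\hI}{\widehat I}
\newcommand{\oG}{\overline G}

\begin{document}

\title[An intersection functional for hyperbolic groups]{An intersection functional on the space of subset currents on a hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For free groups and surface groups, Sasaki extended the sum $\N(H,K)$ appearing in the Strengthened Hanna Neumann Conjecture to a continuous bilinear functional on subset currents. We obtain such a functional for every infinite hyperbolic group, taking minus the Euler characteristic as the reduced rank. The main step is that intersection of subset currents is continuous modulo geodesic currents. This determines exactly which continuous linear functionals give continuous intersection functionals, and is new even for free groups. We also extend the corresponding sums of $L^2$-Betti numbers for sofic subgroups. Finally, we show that uniqueness of the extension fails for some hyperbolic groups, and that rational subset currents need not be dense.
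\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Subset currents were defined by Kapovich and Nagnibeda \cite{KN13}. They are related to quasi-convex subgroups of a hyperbolic group in the way that Bonahon's geodesic currents \cite{Bon91} are related to infinite cyclic subgroups. A basic problem is to decide which invariants of subgroups, or of pairs of subgroups, extend continuously to currents. For free groups, the reduced rank was extended in \cite{KN13}, and the sum of the reduced ranks of intersections was extended by Sasaki \cite{Sas15}. Sasaki later proved both results for surface groups \cite{Sas22}. As far as we know, these are the only groups for which the intersection functional has been constructed. See \cite{Kap26} for recent work on subset currents.

\smallskip

In this paper we construct the intersection functional for all infinite hyperbolic groups.

Let $G$ be such a group, and let $\cH$ be the space of closed subsets of $\partial G$ with at least two points. A \textit{subset current} is a locally finite $G$-invariant Borel measure on $\cH$. These measures form a cone $\SC(G)$ with the weak-$*$ topology. The \textit{geodesic currents} are those concentrated on two-point sets, and they form a subcone $\GC(G)$. An infinite quasi-convex subgroup $H$ with limit set $\Lambda(H)$ has a \textit{counting current}
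\[ \eta_H:=\sum_{gH\in G/H}\delta_{g\Lambda(H)}. \]
We put $\eta_H=0$ when $H$ is finite. Nonnegative multiples of counting currents are called \textit{rational}.

For a quasi-convex subgroup $H$, define the \textit{reduced rank} by $\rk(H):=-\chi(H)$ if $H$ is infinite and $\rk(H):=0$ if $H$ is finite. Here $\chi$ is the Euler characteristic, taken in the orbifold sense if there is torsion (see \eqref{eq:euler}). For quasi-convex $H,K\leq G$ put
\[ \N(H,K):=\sum_{HgK\in H\backslash G/K}\rk(H\cap gKg^{-1}). \]
These definitions agree with those of \cite{Sas15,Sas22} for free groups and surface groups. In general both signs occur.

\begin{introA}
For every infinite hyperbolic group $G$ there is a continuous, symmetric, $\Out(G)$-invariant, $\RRR$-bilinear functional
\[ \N\colon \SC(G)\times\SC(G)\to\RR \]
with $\N(\eta_H,\eta_K)=\N(H,K)$ for all quasi-convex subgroups $H,K\leq G$.
\end{introA}

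Sasaki's proofs count the contractible components of a fiber product of core graphs or of convex cores. We work instead with the map $\hI$ of \cite{Sas15}, which sends $(\mu,\nu)$ to the restriction to $\cH$ of the image of $\mu\times\nu$ under $(S_1,S_2)\mapsto S_1\cap S_2$. It satisfies
\[ \hI(\eta_H,\eta_K)=\sum_{HgK\in H\backslash G/K}\eta_{H\cap gKg^{-1}}. \]
Kapovich and Nagnibeda had asked, for free groups, for a continuous bilinear map with these values, and Sasaki showed by an example with cyclic subgroups that there is none. We prove that geodesic currents account for the whole discontinuity.

\begin{introB}
If $(\mu_n,\nu_n)\to(\mu,\nu)$, then the sequence $\hI(\mu_n,\nu_n)$ is relatively compact, and $\hI(\mu,\nu)-\lambda\in\GC(G)$ for each of its accumulation points $\lambda$.

If $G$ is non-elementary and $f\colon\SC(G)\to\RR$ is continuous and $\RRR$-linear, then $f\circ\hI$ is continuous if and only if $f$ vanishes on $\GC(G)$.
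\end{introB}

This reduces Theorem \ref{thm:main} to extending $\rk$ to $\SC(G)$, which we do by an explicit integral formula (Theorem \ref{thm:rank}). The functional is then $\N=\rk\circ\hI$.

The reduced rank of a free group or a surface group is also its first $L^2$-Betti number. This suggests a second generalization, with nonnegative values.

\begin{introC}
For every infinite hyperbolic group $G$ and every $p\geq1$ there is a continuous symmetric $\RRR$-bilinear functional $\N_p\colon\SC(G)\times\SC(G)\to\RRR$ such that
\[ \N_p(\eta_H,\eta_K)=\sum_{HgK\in H\backslash G/K}b_p^{(2)}(H\cap gKg^{-1}) \]
whenever $H$ and $K$ are quasi-convex and at least one of them is sofic.
\end{introC}

This covers all pairs $H,K$ when $G$ is sofic, for instance residually finite. Non-sofic hyperbolic groups exist \cite{ST26}, and we do not know whether the hypothesis can be removed. We do not claim that $\N_p$ is $\Out(G)$-invariant.

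For free groups and surface groups the functional $\N$ is unique, because rational currents are dense \cite{KN13,Sas22}. So our $\N$ coincides with Sasaki's for these groups. For general $G$, three questions are left open in \cite[Section 1.1]{Sas22}: whether rational currents are dense, whether their $\RRR$-linear span is dense, and whether they are dense in that span. All three have negative answers, and uniqueness cannot be added to Theorem \ref{thm:main}.

\begin{introD}
If an infinite hyperbolic group has property \textup{(T)}, then its rational currents are not dense in their $\RRR$-linear span. There is a torsion-free hyperbolic group $G$ for which this span is not dense in $\SC(G)$, and for which $\N(H,K)$ has more than one continuous symmetric $\RRR$-bilinear extension.
\end{introD}

\smallskip
\noindent\textbf{Organization of this paper.}
Section 2 contains notation and background. Section 3 describes the discontinuity of $\hI$, and Section 4 constructs $\rk$ and $\N$. Section 5 treats $L^2$-Betti numbers. The counterexamples to denseness and uniqueness are in Section 6.

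\section{Preliminaries}

\subsection{Conventions regarding hyperbolic groups}
Throughout, $G$ is an infinite hyperbolic group with identity $\id$, and $X$ is its Cayley graph for a finite generating set. We write $d$ for the word metric and $B(x,r)\subset G$ for closed balls. Geodesics are regarded as sequences of vertices. Put $\oG:=G\cup\partial G$, and for $E\subset G$ put $\Lambda(E):=\overline E\cap\partial G$.

Any two distinct points of $\oG$ are joined by a geodesic. We fix an integer $\delta\geq1$ large enough for the following standard facts to hold (see \cite[Chapter III.H]{BH99}).
\begin{enumerate}
\item[(H1)] Every geodesic triangle with vertices in $\oG$ is $\delta$-slim, and some ball of radius $\delta$ meets its three sides. Two geodesic rays with the same origin and the same endpoint are at distance at most $\delta$ at each time. For $x,y,z,w\in G$,
\[ d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta. \]
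\item[(H2)] If $U,V\subset\oG$ are disjoint and closed, then some finite subset of $G$ meets every geodesic from $U$ to $V$.
\item[(H3)] If $x_n\to\xi\in\partial G$ and $x_n$ is within bounded distance of a geodesic line $\ell_n$, then one can choose endpoints $\xi_n$ of $\ell_n$ with $\xi_n\to\xi$.
\end{enumerate}

A set $Y\subset G$ is \textit{$\kappa$-quasi-convex} if geodesics between its points stay within distance $\kappa$ of $Y$. For $S\in\cH$ let $W(S)\subset G$ be the union of all geodesic lines with both endpoints in $S$. By (H3) we have $\Lambda(W(S))=S$. Slimness of quadrilaterals shows that $W(S)$ is $2\delta$-quasi-convex. It also shows that any set between $W(S)$ and its $R$-neighborhood is $(R+4\delta)$-quasi-convex.

An infinite quasi-convex subgroup $H$ has finitely many orbits in $W(\Lambda(H))$, and has finite index in the stabilizer of $\Lambda(H)$. If $H$ and $K$ are quasi-convex, then so is $H\cap K$, and $\Lambda(H\cap K)=\Lambda(H)\cap\Lambda(K)$ (see \cite{GMRS98}).

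We set $\chi(H):=\sum_p(-1)^pb_p^{(2)}(H)$. If $H$ acts properly and cocompactly on a contractible simplicial complex, then
\begin{equation}\label{eq:euler}
\chi(H)=\sum_{[\sigma]}\frac{(-1)^{\dim\sigma}}{\#H_\sigma},
\end{equation}
where $[\sigma]$ runs over the orbits of simplices and $H_\sigma$ is the setwise stabilizer. This is \cite[Theorem 6.80]{Luc02} applied to the barycentric subdivision, which has the same right-hand side. For torsion-free $H$ it is the usual Euler characteristic.

\subsection{The space of subset currents on $G$}
With the Vietoris topology, $\cH$ is locally compact, second countable and metrizable. Put
\[ \cA:=\{S\in\cH\mid \id\in W(S)\}. \]
Then $x\cA=\{S\mid x\in W(S)\}$. If $T\in x\cA$ and $T\subset S\in\cH$, then $S\in x\cA$.

\begin{lemma}\label{lem:compact}
The set $\cA$ is compact, and each compact subset of $\cH$ is covered by finitely many translates of $\cA$.
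\end{lemma}
\begin{proof}
A sequence of lines through $\id$ subconverges to a line through $\id$, together with the endpoints. Hence $\cA$ is closed in the compact space of all closed subsets of $\partial G$.

Given $S\in\cH$, take disjoint closed neighborhoods $U,V$ of two of its points. Every $S'$ near $S$ meets $U$ and $V$, so $W(S')$ meets the finite set given by (H2). Thus finitely many translates of $\cA$ cover a neighborhood of $S$.
\end{proof}

The topology of $\SC(G)$ is defined by integration against the space $C_c(\cH)$ of compactly supported continuous real functions, and it is metrizable. Counting currents of quasi-convex subgroups are locally finite \cite[Theorem 2.8]{Sas22}. Automorphisms of $G$ act on $\SC(G)$ by push-forward, and inner automorphisms act trivially. From now on, ``linear'' and ``bilinear'' maps on cones are understood over $\RRR$.

For $g$ of infinite order we write $\eta_g:=\eta_{\langle g\rangle}$.

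\begin{theorem}[Bonahon \cite{Bon91}]\label{thm:Bonahon}
The currents $c\eta_g$, with $c\geq0$ and $g$ of infinite order, are dense in $\GC(G)$.
\end{theorem}

\subsection{The intersection map}
The map $(S_1,S_2)\mapsto S_1\cap S_2$ is Borel on the closed subsets of any compact metrizable space \cite[Proposition A.1]{Sas15}. For $\mu,\nu\in\SC(G)$ and a Borel set $U\subset\cH$ put
\[ \hI(\mu,\nu)(U):=(\mu\times\nu)\{(S_1,S_2)\mid S_1\cap S_2\in U\}. \]
This measure is invariant, and $\hI(\mu,\nu)(\cA)\leq\mu(\cA)\nu(\cA)$. By Lemma \ref{lem:compact} it is a subset current. The map $\hI$ is symmetric, bilinear and $\Out(G)$-equivariant. The next formula is proved as in \cite[Theorem 4.1]{Sas15}.

\begin{proposition}\label{prop:cosets}
For quasi-convex $H,K\leq G$ we have
\[ \hI(\eta_H,\eta_K)=\sum_{HgK\in H\backslash G/K}\eta_{H\cap gKg^{-1}}, \]
and only finitely many terms are nonzero.
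\end{proposition}
\begin{proof}
We may assume that $H$ and $K$ are infinite. Then $\eta_H\times\eta_K$ is a sum of Dirac measures indexed by $G/H\times G/K$, and the diagonal orbits in this set correspond to double cosets. The point $(H,gK)$ has stabilizer $L=H\cap gKg^{-1}$, and $\Lambda(H)\cap g\Lambda(K)=\Lambda(L)$. So its orbit contributes $\eta_L$. Finiteness follows from $\eta_L(\cA)\geq1$ for infinite $L$.
\end{proof}

\subsection{Mass transport}
We use the mass transport principle (see \cite{BLPS99,AL07}) in the following form. One thinks of $\tau(x,y,z)$ as the mass sent from $x$ to $y$.

\begin{lemma}\label{lem:MTP}
Let $G$ act on a measure space $(Z,m)$ preserving $m$. Let $\tau\colon G\times G\times Z\to[0,\infty]$ be measurable, with $\tau(gx,gy,gz)=\tau(x,y,z)$ for all $g\in G$. Then for every $y_0\in G$,
\[ \int\sum_{y\in G}\tau(\id,y,z)\,dm(z)=\int\sum_{x\in G}\tau(x,y_0,z)\,dm(z). \]
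\end{lemma}
\begin{proof}
By invariance, $\int\tau(\id,y,z)\,dm=\int\tau(y_0y^{-1},y_0,z)\,dm$. Sum over $y$.
\end{proof}

\section{The intersection map and geodesic currents}

When $S_1$ and $S_2$ pass to a limit, their intersection can suddenly grow. To control this we record the intersection as a third coordinate, and we record a point of $G$ when the intersection is empty.

Let $\cF$ consist of the nonempty closed subsets of $\partial G$ and the one-point subsets of $G$. With the Vietoris topology coming from $\oG$, this is a compact metrizable space. It contains $\cH$ as an open subset, whose complement consists of the one-point subsets of $\oG$.

In the next two statements, $m$ is a $G$-invariant Borel measure on $\cH\times\cF$ with $m(\cA\times\cF)<\infty$, and we write $z=(S,T)$ for a point of this space. Both statements are close to results of Kaimanovich \cite{Kai04} and Bowen \cite{Bow} on hyperbolic equivalence relations. In particular, Lemma \ref{lem:closure} is a variant of Bowen's theorem that limit sets do not depend on the choice of a section. Step 2 below adapts the usual argument against isolated ends in invariant percolation. We give direct proofs.

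\begin{lemma}\label{lem:closure}
Let $z\mapsto E(z)\subset G$ be an equivariant Borel map. For almost every $z=(S,T)$ with $E(z)\neq\emptyset$ we have $S\subset\Lambda(E(z))$.
\end{lemma}
\begin{proof}
When $E(z)\neq\emptyset$, let $\pi(x)$ be the finite set of points of $E(z)$ nearest to $x$, and let each $x\in W(S)$ divide a unit mass equally among $\pi(x)$. By Lemma \ref{lem:MTP}, the mass received by any given point has integral at most $m(\cA\times\cF)$. Hence, for almost every $z$, every point receives finite mass.

Suppose that $\xi\in S\setminus\Lambda(E(z))$. Choose a closed neighborhood $U$ of $\xi$ in $\oG$ that misses $\overline{E(z)}$, and let $B$ be given by (H2) for these two sets. If $x\in U\cap G$ and $y\in\pi(x)$, then a geodesic from $x$ to $y$ contains some $b\in B$, and so $y\in\pi(b)$. Thus the infinite set $U\cap W(S)$ sends all its mass into the finite set $\bigcup_{b\in B}\pi(b)$. This happens only for a null set of $z$.
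\end{proof}

\begin{proposition}\label{prop:rigid}
For almost every $(S,T)$ with $\#S\geq3$ we have $S\subset T$.
\end{proposition}
\begin{proof}
\noindent\textbf{Step 1:}
Apply Lemma \ref{lem:closure} with $E=W(T)$ if $T\in\cH$, with $E=T$ if $T\subset G$, and with $E=\emptyset$ otherwise. It shows that $S\subset T$ almost everywhere on $\{T\in\cH\}$, and that $\{T\subset G\}$ is null. It remains to exclude the pairs $(S,\{\zeta\})$ with $\zeta\in\partial G$ and $\#S\geq3$.

\smallskip
\noindent\textbf{Step 2:}
We show that, almost everywhere on $\{\#S\geq3\}$, the set $S$ has no isolated point. Let $E(S)$ be the set of $x\in G$ such that $B(x,\delta)$ meets all sides of some triangle with three distinct vertices in $S$. For fixed $x$ this is a closed condition on $S$, as in Lemma \ref{lem:compact}. By (H1), $E(S)\neq\emptyset$ when $\#S\geq3$.

Let $\xi\in\Lambda(E(S))$. Applying (H3) to each of the three sides, we see that every neighborhood of $\xi$ contains two distinct points of $S$. Thus $\Lambda(E(S))$ contains no isolated point of $S$, and Lemma \ref{lem:closure} proves the claim.

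\smallskip
\noindent\textbf{Step 3:}
For $z=(S,\{\zeta\})$ with $\zeta\in\partial G$, put $\tau_n(x,y,z):=1/n$ if $x\in W(S)$, $d(x,y)<n$, and $y$ lies on a geodesic ray from $x$ to $\zeta$. In all other cases put $\tau_n:=0$. By (H1), each $x\in W(S)$ sends a total mass of at most $C:=\#B(\id,\delta)$. Lemma \ref{lem:MTP} and Fatou's lemma give, for each finite $B\subset G$,
\[ \int\liminf_{n\to\infty}\sum_{y\in B}\sum_{x\in G}\tau_n(x,y,z)\,dm(z)\leq C\cdot\#B\cdot m(\cA\times\cF). \]
So for almost every $z$ the integrand is finite for all finite $B$.

Now suppose that $S$ has no isolated point. Take $\xi\in S\setminus\{\zeta\}$ and a closed neighborhood $U$ of $\xi$ in $\oG$ with $\zeta\notin U$. Let $B$ be given by (H2) for $U$ and $\{\zeta\}$. For any $k$, the interior of $U$ contains $k$ distinct points of $S$, so $U\cap W(S)$ contains $k$ disjoint geodesic rays. Each of these rays has at least $n-n_0$ vertices at distance less than $n$ from all points of $B$, where $n_0$ does not depend on $n$. Each such vertex sends mass at least $1/n$ into $B$.

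The integrand is therefore at least $k$. Since $B$ does not depend on $k$, the integrand is infinite. Hence such $z$ form a null set, and Step 2 finishes the proof.
\end{proof}

\begin{theorem}\label{thm:defect}
Suppose that $\mu_n\to\mu$ and $\nu_n\to\nu$ in $\SC(G)$. Every subsequence of $\hI(\mu_n,\nu_n)$ has a further subsequence converging to some $\lambda\in\SC(G)$ such that
\[ \hI(\mu,\nu)=\lambda+\gamma\quad\text{with }\gamma\in\GC(G). \]
\end{theorem}
\begin{proof}
We attach to $(S_1,S_2)\in\cH^2$ a probability measure $\beta(S_1,S_2)$ on $\cF$. If $S_1\cap S_2\neq\emptyset$, it is the Dirac measure at $S_1\cap S_2$. Otherwise the function
\[ x\mapsto d(x,W(S_1))+d(x,W(S_2)) \]
has only finitely many minimizers in $G$, since an accumulation point of minimizers would lie in $S_1\cap S_2$. In that case $\beta(S_1,S_2)$ is uniform on the sets $\{x\}$ with $x$ a minimizer. The assignment $\beta$ is Borel and equivariant. Therefore
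\[ m_n:=\int\delta_{(S_1,S_2)}\times\beta(S_1,S_2)\,d(\mu_n\times\nu_n) \]
is an invariant measure on the closed set
\[ Z:=\{(S_1,S_2,T)\in\cH^2\times\cF\mid \#T=1\text{ or }T\subset S_1\cap S_2\}. \]

The projection $Z\to\cH^2$ is proper. It sends $m_n$ to $\mu_n\times\nu_n$, which converges to $\mu\times\nu$. So the $m_n$ are uniformly bounded on each compact set. After refining the given subsequence, they converge in the weak-$*$ topology to an invariant measure $m_\infty$ on $Z$ that projects to $\mu\times\nu$.

Let $f\in C_c(\cH)$, extended by zero to a continuous function on $\cF$. By Lemma \ref{lem:compact} and the observation before it, $(S_1,S_2,T)\mapsto f(T)$ has compact support in $Z$. Hence
\[ \int f\,d\hI(\mu_n,\nu_n)=\int f(T)\,dm_n\longrightarrow\int f(T)\,dm_\infty. \]
Thus $\hI(\mu_n,\nu_n)\to\lambda$, where $\lambda$ is the image of $m_\infty|_{\{\#T\geq2\}}$ under the coordinate $T$.

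Write $S:=S_1\cap S_2$. Then $\hI(\mu,\nu)$ is the image of $m_\infty|_{\{\#S\geq2\}}$ under $S$. Let $m$ be the image of the same measure under $(S,T)$. Since $m(\cA\times\cF)\leq\mu(\cA)\nu(\cA)$, Proposition \ref{prop:rigid} applies to $m$. Together with the definition of $Z$, it shows that $m_\infty$-almost every point is of one of three types:
\[ \text{(a) } T=S\in\cH;\qquad \text{(b) } \#S=2,\ \#T=1;\qquad \text{(c) } \#S\leq1,\ \#T=1. \]
Type (a) contributes equally to $\lambda$ and to $\hI(\mu,\nu)$, and type (c) contributes to neither. Type (b) contributes only to $\hI(\mu,\nu)$, and its contribution is a geodesic current.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $f\colon\SC(G)\to\RR$ be continuous and linear. Each of the following conditions implies the next, and they are all equivalent if $G$ is non-elementary.
\begin{enumerate}
\item $f(\eta_g)=0$ for every $g$ of infinite order.
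\item $f$ vanishes on $\GC(G)$.
\item $f\circ\hI$ is continuous.
\item There is a continuous bilinear functional $J$ on $\SC(G)\times\SC(G)$ with $J(\eta_H,\eta_K)=\sum_{HgK}f(\eta_{H\cap gKg^{-1}})$ for all quasi-convex $H,K\leq G$.
\end{enumerate}
\end{corollary}
\begin{proof}
The three implications follow from Theorem \ref{thm:Bonahon}, Theorem \ref{thm:defect} and Proposition \ref{prop:cosets}, in that order.

Assume that $G$ is non-elementary and that (4) holds. We argue in the spirit of \cite[Proposition 3.3]{Sas15}. Fix $g$ of infinite order, and let $O$ be the orbit of $\Lambda(\langle g\rangle)$. The current $\eta_g$ gives the same mass $c>0$ to each point of $O$. Two distinct two-point sets share at most one point. Hence $\hI(\eta_g,\eta_g)=c\eta_g$, while $\hI(\eta_h,\eta_g)=0$ if $\Lambda(\langle h\rangle)\notin O$.

Such an $h$ exists. Indeed, $O$ is closed and discrete, whereas limit sets of infinite cyclic subgroups are dense in the space of two-point sets, which has no isolated point. By Theorem \ref{thm:Bonahon}, write $\eta_g+\eta_h=\lim c_n\eta_{g_n}$. This limit is not a multiple of $\eta_g$, so $\Lambda(\langle g_n\rangle)\notin O$ for large $n$. Therefore
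\[ cf(\eta_g)=J(\eta_g+\eta_h,\eta_g)=\lim_{n\to\infty}c_nJ(\eta_{g_n},\eta_g)=0. \qedhere \]
\end{proof}

\begin{remark}
Here are two applications of the corollary. First, let $G$ be a free group of rank at least two, and let $\mathcal S\mathrm{Cyl}(T)$ be the subset cylinder of a nondegenerate finite subtree $T$, as in \cite{KN13}. Then $\hI(\mu,\nu)(\mathcal S\mathrm{Cyl}(T))$ is continuous in $(\mu,\nu)$ exactly when $T$ is not a segment.

Second, let $G$ be a torsion-free convex cocompact group of isometries of $\mathbb H^n$, $n\geq2$. The volume of convex cores extends to a continuous linear functional \cite{Sas22}, which vanishes for cyclic subgroups. So the total volume of the convex cores of the groups $H\cap gKg^{-1}$ has a continuous bilinear extension.
\end{remark}

\section{The reduced rank functional and the intersection functional $\N$}

In a free group the reduced rank is computed from the convex hull of a limit set. In general there is no preferred contractible hull, so we first show that the choice does not matter. We cannot deduce this from the rational case, because of Theorem \ref{thm:dense}.

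\begin{definition}
A \textit{model} is a family $P=(P(S))_{S\in\cH}$ of simplicial complexes, whose simplices are finite subsets of $G$, with the following properties.
\begin{enumerate}
\item[(M1)] $P(gS)=gP(S)$ for $g\in G$, and $\{S\mid\sigma\in P(S)\}$ is Borel for each $\sigma$.
\item[(M2)] The diameters of the simplices of $P(S)$, and the Hausdorff distance between its vertex set and $W(S)$, are bounded independently of $S$.
\item[(M3)] For every $r$ there is $r'$ such that, for all $S$ and $x\in G$, each reduced real cycle of $P(S)$ of degree $\geq0$ with vertices in $B(x,r)$ bounds a chain with vertices in $B(x,r')$.
\end{enumerate}
For $\mu\in\SC(G)$ we put
\[ \chi_P(\mu):=\int\sum_{\id\in\sigma\in P(S)}\frac{(-1)^{\dim\sigma}}{\#\sigma}\,d\mu(S). \]
\end{definition}

By (M2), the integrand is bounded and vanishes outside a compact set.

\begin{proposition}\label{prop:independent}
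Any two models $P,P'$ satisfy $\chi_P=\chi_{P'}$.
\end{proposition}
\begin{proof}
We use a measured version of the Hopf trace argument. Fix $\mu$. Let $C_p(S)$ and $C'_p(S)$ be the real oriented chain groups of the two models, with the inner products for which the simplices are orthonormal. Call a family of linear maps between such groups, indexed by $S$, \textit{controlled} if it is equivariant and Borel, and its matrix entries are uniformly bounded and vanish for simplices more than a fixed distance apart. Boundary maps are controlled, and so are sums and composites of controlled maps.

For a controlled map $v\colon C_p\to C_p$ put
\[ \Tr(v):=\frac1{p+1}\int\sum_{\sigma\ni\id}\langle v_S\sigma,\sigma\rangle\,d\mu(S), \]
and similarly for $C'_p$. Given controlled maps $v\colon C_p\to C'_q$ and $w\colon C'_q\to C_p$, apply Lemma \ref{lem:MTP} to the positive and negative parts of
\[ \tau(x,y,S):=\sum_{\sigma\ni x}\ \sum_{\sigma'\ni y}\frac{\langle v_S\sigma,\sigma'\rangle\langle w_S\sigma',\sigma\rangle}{(p+1)(q+1)}. \]
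The integrals are finite by (M2), and we obtain $\Tr(wv)=\Tr(vw)$. This holds in particular when the two models are equal.

Next we construct a controlled chain map $\alpha\colon C_*\to C'_*$. Augment both complexes and let $\alpha_{-1}$ be the identity of $\RR$. Suppose that $\alpha_{p-1}$ has been constructed. For an oriented $p$-simplex $\sigma$ of $P(S)$, the chain $\alpha_{p-1}\partial\sigma$ is a cycle supported uniformly close to $\sigma$. By (M3), or by (M2) if $p=0$, it bounds a chain of $P'(S)$ with vertices within a fixed distance $r_p$ of $\sigma$. Let $\alpha_p\sigma$ be the unique such chain of least norm.

This choice is equivariant and Borel, and it changes sign with the orientation of $\sigma$. Its coefficients are uniformly bounded, because the least-norm solution depends linearly on the cycle and only finitely many finite complexes occur up to isomorphism. So $\alpha$ is controlled.

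In the same way we get $\alpha'\colon C'_*\to C_*$. Put $h_{-1}=0$, and define $h_p\sigma$ by filling the cycle $(\alpha'_p\alpha_p-1-h_{p-1}\partial)\sigma$ in the same manner. Then $h$ is controlled and $\alpha'\alpha-1=\partial h+h\partial$. Since $\Tr(\partial_{p+1}h_p)=\Tr(h_p\partial_{p+1})$, these terms cancel in the alternating sum of traces, which is a finite sum by (M2). Hence $\chi_P(\mu)=\sum_{p\geq0}(-1)^p\Tr(\alpha'_p\alpha_p)$. By symmetry, $\chi_{P'}(\mu)=\sum_{p\geq0}(-1)^p\Tr(\alpha_p\alpha'_p)$. The two sums agree term by term.
\end{proof}

For $Y\subset G$ let $P_D(Y)$ be the Rips complex, whose simplices are the nonempty subsets of $Y$ of diameter at most $D$. The next lemma is Rips's argument (see \cite[Chapter III.$\Gamma$]{BH99}) applied to a quasi-convex set.

\begin{lemma}\label{lem:Rips}
Let $Y$ be $\kappa$-quasi-convex, and let $D\geq2\kappa+4\delta$ be an even integer. Then $P_D(Y\cap B(y_0,r))$ is contractible for all $y_0\in Y$ and $r\geq0$. In particular $P_D(Y)$ is contractible if $Y\neq\emptyset$.
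\end{lemma}
\begin{proof}
List $Y\cap B(y_0,r)$ as $y_0,y_1,\dots$ in order of nondecreasing distance from $y_0$. For $j\geq1$ we find $i<j$ such that
\[ l\leq j\ \text{ and }\ d(y_l,y_j)\leq D\quad\Longrightarrow\quad d(y_l,y_i)\leq D. \]
Then the link of $y_j$ in $P_D(\{y_0,\dots,y_j\})$ is a cone with apex $y_i$. So adding $y_j$ does not change the homotopy type, and the lemma follows.

If $d(y_0,y_j)\leq D/2$, take $i=0$. Otherwise let $z$ be the point at distance $D/2$ from $y_j$ on a geodesic to $y_0$, and choose a point of $Y$ within $\kappa$ of $z$. As $\kappa<D/2$, this point is $y_i$ for some $i<j$. For $y_l$ as above, (H1) gives
\begin{align*}
d(y_l,z)+d(y_j,y_0)&\leq\max\{d(y_l,y_j)+d(z,y_0),\ d(y_l,y_0)+d(z,y_j)\}+2\delta\\
&\leq d(y_j,y_0)+D/2+2\delta.
\end{align*}
Hence $d(y_l,y_i)\leq D/2+2\delta+\kappa\leq D$.
\end{proof}

The set $W(S)$ need not depend continuously on $S$, so we average over a family of neighborhoods of it. Fix $u\in C_c(\cH)$ with $0\leq u\leq1$ and $u=1$ on $\cA$. For $0<t\leq1$ put
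\[ Y_t(S):=\{x\in G\mid u(x^{-1}S)\geq t\}. \]
By Lemma \ref{lem:compact} there is $R$, independent of $t$ and $S$, such that $Y_t(S)$ lies between $W(S)$ and its $R$-neighborhood. Fix $D$ as in Lemma \ref{lem:Rips} for $\kappa=R+4\delta$. That lemma shows that $P^t(S):=P_D(Y_t(S))$ is a model, with $r'=3r$ in (M3).

\begin{theorem}\label{thm:rank}
The functional $\rk:=-\chi_P\colon\SC(G)\to\RR$, where $P$ is any model, is continuous, linear and $\Out(G)$-invariant. It satisfies $\rk(\eta_H)=\rk(H)$ for every quasi-convex subgroup $H$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:independent}, $\rk=-\chi_{P^t}$ for every $t$. Integrating over $t\in(0,1]$ gives
\[ \rk(\mu)=\int\sum_{\substack{\id\in\sigma\subset G\\ \operatorname{diam}\sigma\leq D}}\frac{(-1)^{\#\sigma}}{\#\sigma}\,\min_{x\in\sigma}u(x^{-1}S)\,d\mu(S). \]
The integrand belongs to $C_c(\cH)$, so $\rk$ is continuous and linear.

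An automorphism $\varphi$ of $G$ is bi-Lipschitz. By the stability of quasi-geodesics, $\varphi W(S)$ and $W(\varphi S)$ are uniformly Hausdorff close. Hence $P'(S):=\varphi^{-1}P(\varphi S)$ is a model, and $\chi_P(\varphi\mu)=\chi_{P'}(\mu)=\chi_P(\mu)$.

Finally, let $H$ be infinite and quasi-convex. It acts properly and cocompactly on the contractible complex $Q:=P^1(\Lambda(H))$. By equivariance,
\[ \chi_{P^1}(\eta_H)=\sum_{Hx\in H\backslash G}\ \sum_{x\in\sigma\in Q}\frac{(-1)^{\dim\sigma}}{\#\sigma}. \]
The group $H$ acts freely on the pairs $(x,\sigma)$ with $x\in\sigma$. So the orbit of a simplex $\sigma$ accounts for $\#\sigma/\#H_\sigma$ terms, and the sum is $\chi(H)$ by \eqref{eq:euler}.
\end{proof}

\begin{theorem}\label{thm:main}
For every infinite hyperbolic group $G$, the functional $\N:=\rk\circ\hI$ is continuous, symmetric, bilinear and $\Out(G)$-invariant. It satisfies $\N(\eta_H,\eta_K)=\N(H,K)$ for all quasi-convex $H,K\leq G$.
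\end{theorem}
\begin{proof}
We have $\rk(\eta_g)=-\chi(\ZZ)=0$ for every $g$ of infinite order, so $\N$ is continuous by Corollary \ref{cor:criterion}. Its values on counting currents are given by Proposition \ref{prop:cosets} and Theorem \ref{thm:rank}. The remaining properties are inherited from $\hI$ and $\rk$.
\end{proof}

\section{Intersection functionals for $L^2$-Betti numbers}

\begin{theorem}\label{thm:betti}
Let $p\geq1$. There is a continuous linear functional $b_p\colon\SC(G)\to\RRR$ with $b_p(\eta_H)=b_p^{(2)}(H)$ for every sofic quasi-convex subgroup $H$. The functional $\N_p:=b_p\circ\hI$ is continuous, symmetric and bilinear, and
\[ \N_p(\eta_H,\eta_K)=\sum_{HgK\in H\backslash G/K}b_p^{(2)}(H\cap gKg^{-1}) \]
for all quasi-convex $H,K$ of which at least one is sofic.
\end{theorem}

We use L\"uck's logarithmic bound on spectral measures \cite{Luc94}, which was applied to sofic random complexes in \cite{Sch18}. We show that the bound holds on a closed face of a simplex of invariant measures, and then extend the Betti number from that face. Two published results are needed.
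\begin{itemize}
\item (Elek and Szab\'o \cite{ES05}.) Let $H$ be sofic, and let $\rho$ be the spectral measure, for the von Neumann trace, of a positive self-adjoint matrix over $\ZZ H$. Then $\int_{(0,\infty)}\log x\,d\rho(x)\geq0$.
\item (Edwards \cite{Edw65}.) Let $f_1\leq f_2$ be real functions on a Choquet simplex, with $f_1$ convex and upper semicontinuous, and $f_2$ concave and lower semicontinuous. Then some continuous affine function lies between them.
\end{itemize}

Let $\cY$ be the locally compact space of nonempty subsets of $G$, with the product topology. The set $\cY_1:=\{Y\mid\id\in Y\}$ is compact and open, and its translates cover $\cY$. Let $\cM$ be the cone of locally finite invariant Borel measures on $\cY$, with the weak-$*$ topology. This cone is a lattice, and $\cM_1:=\{m\mid m(\cY_1)=1\}$ is a compact base for it. Thus $\cM_1$ is a Choquet simplex.

Keep $u$, $Y_t$ and $D$ from Section 4. For $Y\in\cY$ let $\Sigma_q(Y)$ be the set of tuples $s=(s_0,\dots,s_q)\in Y^{q+1}$ of diameter at most $D$, with repetitions allowed. These sets are bases of the ordered chain complex of $P_D(Y)$. The Laplacian
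\[ \Delta(Y):=\partial_p^*\partial_p+\partial_{p+1}\partial_{p+1}^* \]
on $\ell^2(\Sigma_p(Y))$ is positive and has integer entries. Its norm is at most a constant $L\geq2$ independent of $Y$.

For a Borel set $U\subset\cY_1$ put $\Sigma(Y,U):=\{s\in\Sigma_p(Y)\mid s_0^{-1}Y\in U\}$, and let $\Delta_U(Y)$ be the compression of $\Delta(Y)$ to $\ell^2(\Sigma(Y,U))$. For $m\in\cM$ define a measure $\rho_{m,U}$ on $[0,L]$ by
\[ \int f\,d\rho_{m,U}:=\int\sum_{s\in\Sigma(Y,U),\ s_0=\id}\langle f(\Delta_U(Y))s,s\rangle\,dm(Y). \]
Its total mass is at most $c\,m(U)$, where $c:=(\#B(\id,D))^p$. If $U$ is compact and open, its moments are $m$-integrals of locally constant, compactly supported functions. In that case $\rho_{m,U}$ depends continuously on $m$.

Call $m$ \textit{tame} if, for all compact open $U\subset\cY_1$ and all $0<\varepsilon<1$,
\begin{equation}\label{eq:tame}
\rho_{m,U}\bigl((0,\varepsilon)\bigr)\leq\frac{c\,m(U)\log L}{\log(1/\varepsilon)}.
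\end{equation}

\begin{lemma}\label{lem:face}
There is a continuous linear functional $b\colon\cM\to\RRR$ such that $b(m)=\rho_{m,\cY_1}(\{0\})$ for every tame $m$.
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:tame} are linear in $m$, and the mass of an open set is lower semicontinuous under weak convergence. So the tame measures form a closed convex cone.

We claim that a tame $m$ satisfies \eqref{eq:tame} for all Borel $U\subset\cY_1$. Choose compact open $U_j\subset\cY_1$ with $m(U_j\triangle U)\to0$. The integrands defining the $k$th moments of $\rho_{m,U_j}$ and $\rho_{m,U}$ are uniformly bounded. They agree at $Y$ unless $x^{-1}Y\in U_j\triangle U$ for some $x$ in a ball depending only on $k$. By invariance, the measure of this exceptional set tends to zero. Thus $\rho_{m,U_j}\to\rho_{m,U}$, which proves the claim.

If $Z\subset\cY$ is invariant and Borel, then $\rho_{m|_Z,U}=\rho_{m,U\cap Z}$. So $m|_Z$ is tame whenever $m$ is. Any $m'\in\cM$ with $m'\leq m$ has an invariant density $\phi$ with values in $[0,1]$, and $m'=\int_0^1m|_{\{\phi>r\}}\,dr$ is then tame as well. Hence the tame measures in $\cM_1$ form a closed face $\cM_0$.

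By \eqref{eq:tame}, the affine function $b_0(m):=\rho_{m,\cY_1}(\{0\})$ on $\cM_0$ is the uniform limit, as $\varepsilon\to0$, of the continuous functions $m\mapsto\int\max\{0,1-x/\varepsilon\}\,d\rho_{m,\cY_1}(x)$. So $b_0$ is continuous. Put $f_1=f_2=b_0$ on $\cM_0$, and put $f_1=0$ and $f_2=c$ on $\cM_1\setminus\cM_0$. Since $\cM_0$ is a closed face and $0\leq b_0\leq c$, Edwards's theorem applies. Extend the resulting affine function homogeneously to $\cM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Define a linear map $\theta\colon\SC(G)\to\cM$ by $\theta(\mu):=\int_0^1(Y_t)_*\mu\,dt$. For a finite nonempty $\sigma\subset G$,
\[ \theta(\mu)(\{Y\mid Y\supset\sigma\})=\int\min_{x\in\sigma}u(x^{-1}S)\,d\mu(S), \]
which is continuous in $\mu$. By inclusion and exclusion, so is the measure of every compact open subset of $\cY$. Hence $\theta$ is continuous. Put $b_p:=b\circ\theta$.

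Let $H$ be infinite, quasi-convex and sofic. The function $x\mapsto u(x^{-1}\Lambda(H))$ is constant on the cosets $Hx$ and is nonzero on only finitely many of them. So $\theta(\eta_H)$ is a finite convex combination of measures $m=\sum_{gH\in G/H}\delta_{gY}$ with $Y=Y_t(\Lambda(H))$.

Fix such an $m$. The group $H$ acts freely on $\Sigma(Y,U)$ with finitely many orbits. Thus $\Delta_U(Y)$ is a positive matrix over $\ZZ H$, and $\rho_{m,U}$ is its spectral measure. The theorem of Elek and Szab\'o gives
\[ 0\leq\rho_{m,U}\bigl((0,\varepsilon)\bigr)\log\varepsilon+c\,m(U)\log L, \]
so $m$ is tame. By Lemma \ref{lem:Rips}, the ordered chain complex of $P_D(Y)$ is a resolution of $\ZZ$ by finitely generated free $\ZZ H$-modules. Therefore $b(m)=\dim_H\ker\Delta(Y)=b_p^{(2)}(H)$, and hence $b_p(\eta_H)=b_p^{(2)}(H)$. For finite $H$ both sides vanish, since $p\geq1$.

In particular $b_p(\eta_g)=b_p^{(2)}(\ZZ)=0$, so $\N_p$ is continuous by Corollary \ref{cor:criterion}. The formula for $\N_p$ follows from Proposition \ref{prop:cosets}, because subgroups of sofic groups are sofic.
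\end{proof}

\section{Denseness and uniqueness}

\begin{theorem}\label{thm:dense}\mbox{}
\begin{enumerate}
\item Let $G$ be an infinite hyperbolic group with property \textup{(T)}, and let $g\in G$ have infinite order. Then $\eta_G+\eta_g$ is not a limit of rational currents.
\item There are a torsion-free hyperbolic group $G$ and a nonzero continuous linear functional $\Psi\colon\SC(G)\to\RRR$ that vanishes on all counting currents.
\end{enumerate}
For the group in \textup{(2)}, the span of the rational currents is not dense, and $\N(\mu,\nu)+\Psi(\mu)\Psi(\nu)$ is a second continuous symmetric bilinear extension of $\N(H,K)$.
\end{theorem}

The mechanism is the one behind the theorem of Glasner and Weiss \cite{GW97} that limits of ergodic measures for a Kazhdan group are ergodic. For a subgroup $N\leq G$ and $\mu\in\SC(G)$, let $\Pi_N$ be the orthogonal projection of $L^2(\mu)$ onto the $N$-invariant vectors.

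\begin{lemma}\label{lem:Kazhdan}
If $N$ has property \textup{(T)} and $f,f'\in C_c(\cH)$, then $\mu\mapsto\langle\Pi_Nf,f'\rangle_{L^2(\mu)}$ is continuous and linear on $\SC(G)$.
\end{lemma}
\begin{proof}
Let $w\in\RR N$ be the averaging operator of the lazy simple random walk for a finite generating set of $N$. Property (T) gives $r<1$ such that $\|w^n-\Pi_N\|\leq r^n$ in every unitary representation of $N$. The functionals $\mu\mapsto\int(w^nf)f'\,d\mu$ are continuous and linear. They differ from the given one by at most $r^n\|f\|_{L^2(\mu)}\|f'\|_{L^2(\mu)}$, which tends to zero locally uniformly in $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
For (1), take $f\in C_c(\cH)$ with $f(\partial G)=1$, and put $\Phi(\mu):=\langle\Pi_Gf,f\rangle_{L^2(\mu)}$. If $H$ is infinite, quasi-convex and of infinite index, then $\eta_H$ is a multiple of the counting measure on an infinite orbit, so $\Phi(\eta_H)=0$. Since $\eta_G=\delta_{\partial G}$, we get $\Phi(\eta_G+\eta_g)=1$.

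Suppose that $c_n\eta_{H_n}\to\eta_G+\eta_g$. By Lemma \ref{lem:Kazhdan}, $H_n$ has finite index for large $n$. Then $c_n\eta_{H_n}$ is a multiple of $\delta_{\partial G}$, and so is the limit. This is a contradiction.

For (2), let $Q$ be Higman's group \cite{Hig51}, which is infinite, finitely presented and has no nontrivial finite quotient. Ollivier and Wise \cite[Theorem 1.1 and Section 3]{OW07} construct, for any finitely presented $Q$, an exact sequence
\[ 1\to N\to\Gamma\to Q\to1 \]
in which $\Gamma$ is torsion-free and hyperbolic, and $N$ is nontrivial and has property (T). Put $G:=\Gamma*\langle t\rangle$ with $\langle t\rangle\cong\ZZ$, and fix $a\in\Gamma\setminus N$. Since $a$ normalizes $N$, it commutes with $\Pi_N$. For $f\in C_c(\cH)$, the functional
\[ \Psi_f(\mu):=\|(1-a)\Pi_Nf\|^2_{L^2(\mu)}=2\langle\Pi_Nf,\,f-a^{-1}f\rangle_{L^2(\mu)} \]
is therefore continuous and linear by Lemma \ref{lem:Kazhdan}.

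\smallskip
\noindent\textbf{Step 1:}
We show that $\Psi_f(\eta_H)=0$ for all $f$ and all infinite quasi-convex $H$. It suffices to prove that every $N$-invariant $\phi\in L^2(\eta_H)$ is $\Gamma$-invariant.

Let $S$ be a translate of $\Lambda(H)$ with $\phi(S)\neq0$. Since $\phi$ is square summable, the orbit $NS$ is finite. A finite index subgroup of $N$ thus preserves $W(S)$, so $\Lambda(N)\subset S$. The set $\Lambda(N)$ belongs to $\cH$ and is $\Gamma$-invariant, so every member of the orbit $\Gamma S$ contains it. Hence $\Gamma S$ lies in one translate of $\cA$, and it is finite because $\eta_H$ is locally finite.

Now $Q$ acts transitively on the finite set of $N$-orbits in $\Gamma S$. As $Q$ has no nontrivial finite quotient, $\Gamma S=NS$. So $\phi$ is constant on $\Gamma S$, as required.

\smallskip
\noindent\textbf{Step 2:}
We construct a current $\mu$ by percolation. Take as generators of $G$ a finite generating set of $\Gamma$ together with $t$. Each edge $\{x,xt\}$ separates $X$ into two sides with disjoint limit sets. Choose $\omega\in\{0,1\}^{G/N}$ with independent uniform coordinates, and delete the edge $\{x,xt\}$ whenever $\omega(xN)=0$. The law of the resulting subgraph is $G$-invariant.

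Each component $C$ of this subgraph is a union of cosets $x\Gamma$, so $\Lambda(C)\in\cH$. Moreover $W(\Lambda(C))\subset C$. Indeed, a vertex outside $C$ is separated from $C$ by a deleted edge, and a line through that vertex has an endpoint in the limit set of the side not containing $C$. Hence the invariant measure
\[ \mu:=\mathbb E\Bigl[\sum_C\delta_{\Lambda(C)}\Bigr] \]
satisfies $\mu(\cA)\leq1$, and it is a subset current.

\smallskip
\noindent\textbf{Step 3:}
Let $C_\omega$ be the component containing $\Gamma$, and consider the finite measure $\nu:=\mathbb E[\omega(N)\delta_{\Lambda(C_\omega)}]\leq\mu$. For $g\in\Gamma$ we have $gC_\omega=C_{g\omega}$, and so
\[ g_*\nu=\mathbb E\bigl[\omega(gN)\delta_{\Lambda(C_\omega)}\bigr]. \]
In particular $\nu$ is $N$-invariant.

Let $V$ be the side of the edge $\{\id,t\}$ that contains $t$, and let $O$ be the set of $S\in\cH$ that meet $\Lambda(V)$. Then $\Lambda(C_\omega)\in O$ exactly when $\omega(N)=1$. Therefore $\nu(O)=1/2$ and $a_*\nu(O)=1/4$.

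The density $d\nu/d\mu$ is bounded and integrable, so it lies in $L^2(\mu)$. It is fixed by $N$ and not by $a$. Thus $(1-a)\Pi_N\neq0$ on $L^2(\mu)$. Since $C_c(\cH)$ is dense in $L^2(\mu)$, some $f$ has $\Psi_f(\mu)>0$, and we take $\Psi:=\Psi_f$.
\end{proof}

\end{document}
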